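\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\delj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lw}{L^\infty_\omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{Low Mach number limit for the compressible Navier--Stokes equation with a large stationary force: existence, stability and instability}
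\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct classical stationary solutions of the compressible Navier--Stokes equation in $\R^3$ and in three-dimensional exterior domains, for a force and a velocity at infinity of arbitrary size, when the Mach number is small. Along subsequences they converge to Leray solutions of the incompressible equation. In $\R^3$ we then show that the eigenvalues of the linearized \emph{incompressible} operator decide the nonlinear stability of the \emph{compressible} flow. If none lies in the closed right half-plane, then large ill-prepared data whose solenoidal part is attracted by the Leray solution generate global strong solutions, and the low Mach number limit holds uniformly in time. If one lies in the open right half-plane and zero is not an eigenvalue, the flow is unstable. When the fluid is at rest at infinity, these two results assume that the $1/|x|$ tail of the Leray solution is small. The solution itself may be large.
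\end{abstract}

\section{Introduction}

Let $\Omega$ be $\R^3$ or an exterior domain in $\R^3$ with smooth boundary. We study the barotropic compressible Navier--Stokes equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_t\rho+\dive(\rho(U+v))=0,\\
&\rho\big(\p_tv+(U+v)\cdot\nabla v\big)-\cA v+\ep^{-2}\nabla P(\rho)=\rho F(x),\\
&v|_{\p\Omega}=-U,\qquad (\rho,v)\to(1,0)\ \text{ as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $U+v$ is the velocity, $U\in\R^3$ is its value at infinity, $F$ is a stationary force and $\ep>0$ is the Mach number. The viscous operator is $\cA=\mu\Delta+(\mu+\mu')\nabla\dive$, with $\mu>0$ and $\nu=2\mu+\mu'>0$. The pressure $P$ is smooth near $1$, and we normalize $P'(1)=1$. The formal limit as $\ep\to0$ is
\begin{equation}\label{ieq}
\left\{\begin{aligned}
&\p_tu+(U+u)\cdot\nabla u-\mu\Delta u+\nabla\Pi=F(x),\qquad\dive u=0,\\
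&u|_{\p\Omega}=-U,\qquad u\to0\ \text{ as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
Leray \cite{Le} proved that, whatever the size of $F$ and $U$, problem \eqref{ieq} has a stationary solution $u^*$ with $u^*\in L^6$ and $\nabla u^*\in L^2$. We call any such solution a \emph{Leray solution}. This paper asks whether a slightly compressible fluid also has these large stationary flows, and whether they have the same stability properties.

The low Mach number limit goes back to Klainerman and Majda \cite{KM}. Ill-prepared data were treated by Ukai \cite{Uk} for the Euler equation and by Lions and Masmoudi \cite{LM} for weak viscous solutions. Around the state of rest, Danchin \cite{Da} proved global convergence of strong solutions for small critical data, and Fujii \cite{Fu} for large data.

Stationary weak solutions exist for large forces under growth conditions on $P$; see \cite{Li,NS}. Stationary strong solutions were obtained for small data by Beir\~ao da Veiga \cite{BdV} in bounded domains, by Novotn\'y and Padula \cite{NP1,NP2} in exterior domains, and, together with their stability, by Shibata and Tanaka \cite{ST} and Deguchi \cite{De1} in $\R^3$. Choe and Jin \cite{CJ} and Dou, Jiang, Jiang and Yang \cite{DJJY} allowed large forces at small Mach number, but in bounded domains.

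The closest work is that of Deguchi \cite{De2}. For $\Omega=\R^3$ and $U=0$, he justified the limit of the stationary solution and, globally in time, that of its ill-prepared perturbations, when both the force and the perturbation are small. This was recently carried over to the Korteweg system \cite{NWZZ}, with the same two smallness assumptions. We remove both of them.

To state the results we use the spaces
\[
Y^k=\{f\in L^6(\Omega):\nabla f\in H^{k-1}(\Omega)\},\qquad E^k=Y^k\cap L^3(\Omega),
\]
with $\|f\|_{Y^k}=\|\nabla f\|_{H^{k-1}}$, and, on $\R^3$,
\[
B^s=\dot B^s_{2,\infty},\qquad B=B^{1/2},\qquad X^s=B^s\cap\dot H^3,\qquad X=X^{1/2}.
\]
The space $B$ allows decay like $1/|x|$, which is the expected behaviour of $u^*$ when $U=0$ \cite{KS}.

The first theorem is a compressible counterpart of Leray's theorem. For $F=0$ it gives a steady flow past an obstacle at every Reynolds number.

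\begin{thm}\label{thmA}
Let $\Omega$ be $\R^3$ or a smooth exterior domain. Let $U\in\R^3$ and $F\in\dot H^{-1}(\R^3)\cap H^4(\R^3)$ be arbitrary. There exist $\ep_0,C>0$ such that, for $0<\ep\le\ep_0$, problem \eqref{eq} has a classical stationary solution $(\rho^*_\ep,v^*_\ep)$ with
\[
\ep^{-2}\|\rho^*_\ep-1\|_{E^4}+\ep^{-2}\|\dive v^*_\ep\|_{H^4}+\|v^*_\ep\|_{Y^5}\le C .
\]
Every sequence $\ep\to0$ has a subsequence along which $v_\ep^*\to u^*$ in $C^3_{loc}(\overline\Omega)$ and $\ep^{-2}(\rho^*_\ep-1)\to\Pi^*$ in $C^2_{loc}(\overline\Omega)$, where $u^*$ is a Leray solution with pressure $\Pi^*$.
\end{thm}

\emph{In the remaining results, $\Omega=\R^3$, $U\in\R^3$ and $F\in B^{-3/2}\cap\dot H^4$, again with no restriction on size.} By elliptic regularity every Leray solution lies in $Y^5$. We call $u^*$ \emph{admissible} if
\begin{equation}\label{adm}
\limsup_{j\to-\infty}2^{j/2}\|\delj u^*\|_{L^2}<\eta_0,
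\end{equation}
where $\eta_0>0$ is a constant that depends only on $\mu$ and is fixed in the proofs. Then $u^*\in B$. Condition \eqref{adm} restricts only the $1/|x|$ tail of $u^*$, and it is automatic when $U\ne0$ and $F\in L^1$. Set
\[
L_0=\mu\Delta-U\cdot\nabla,\qquad N_cz=-\PP\dive(c\otimes z+z\otimes c),\qquad L=L_0+N_{u^*},
\]
where $\PP$ is the Helmholtz projection, and let $\QQ=I-\PP$. An \emph{eigenvalue} is a number $\lambda\in\mathbb C$ such that $Lz=\lambda z$ for some nonzero solenoidal $z\in B$. We call $u^*$ \emph{spectrally stable} if there is no eigenvalue with $\re\lambda\ge0$. No spectral gap is assumed.

\begin{thm}\label{thmB}
Let $u^*$ be an admissible Leray solution for which $0$ is not an eigenvalue. For all small $\ep$, problem \eqref{eq} has a stationary solution with
\begin{equation}\label{stest}
\|\rho^*_\ep-1\|_{H^4}+\|v^*_\ep-u^*\|_{B\cap\dot H^5}\lesssim\ep^2 .
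\end{equation}
\end{thm}

From now on $(\rho^*_\ep,v^*_\ep)$ is this solution. Let $W_\ep(t)$ be the solution operator of the damped acoustic system
\begin{equation}\label{ac}
(D-\tfrac\nu2\Delta)\sigma+\ep^{-1}\dive q=0,\qquad(D-\tfrac\nu2\Delta)q+\ep^{-1}\nabla\sigma=0,\qquad q=\QQ q,
\end{equation}
where $D=\p_t+U\cdot\nabla$. Our main result for the Cauchy problem is the following.

\begin{thm}\label{thmC}
Let $u^*$ be an admissible, spectrally stable Leray solution. There is $\eta>0$ such that for all $A>0$ and $T_0\ge0$ there are $\ep_1,C>0$ with the following property. Let $\|(b_0,v_0)\|_X\le A$. Suppose that the solution $u$ of \eqref{ieq} with $u(0)=\PP v_0$ exists on $[0,T_0]$ and that
\begin{equation}\label{basin}
\sup_{0\le t\le T_0}\|u(t)\|_X\le A,\qquad\|u(T_0)-u^*\|_B\le\eta .
\end{equation}
Then $u$ is global, and for $0<\ep\le\ep_1$ problem \eqref{eq} with data $(1+\ep b_0,v_0)$ has a unique global strong solution $(1+\ep b_\ep,v_\ep)$. The perturbation $Z=(b_\ep-\ep^{-1}(\rho_\ep^*-1),\,v_\ep-v^*_\ep)$ satisfies
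\begin{equation}\label{decay}
\|Z(t)\|_X+(1+t)^{1/4}\|Z(t)\|_{X^1}\le C\|Z(0)\|_X\qquad(t\ge0).
\end{equation}
Moreover, with $\Psi_\ep(t)=W_\ep(t)(b_0,\QQ v_0)$,
\begin{equation}\label{limit}
\sup_{t\ge0}\|\PP v_\ep-u\|_B+\sup_{t\ge0}\|(b_\ep,\QQ v_\ep)-\Psi_\ep\|_B+\|\Psi_\ep\|_{L^4(0,\infty;L^5)}\le C\ep^{1/4}.
\end{equation}
\end{thm}

Thus the acoustic data $(b_0,\QQ v_0)$ are arbitrary, and $\PP v_0$ may be any point of the basin of attraction of $u^*$. The next theorem shows that the spectral hypothesis is sharp, up to eigenvalues on the imaginary axis.

\begin{thm}\label{thmD}
Let $u^*$ be as in Theorem \ref{thmB}, and suppose that there is an eigenvalue with $\re\lambda>0$. There exist $\delta_0,\ep_2>0$ and a solenoidal $\varphi\in H^3$ such that, for all $0<\ep\le\ep_2$ and $0<\delta\le\delta_0$, the solution of \eqref{eq} with data $(\rho^*_\ep,v^*_\ep+\delta\varphi)$ satisfies $\|\PP(v(t)-v^*_\ep)\|_B>\delta_0$ at some time $t$ of its lifespan.
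\end{thm}

When $U\neq0$ we obtain a criterion with no assumption on the size or decay of $u^*$.

\begin{cor}\label{cor}
Let $U\ne0$ and $F\in L^1\cap H^4$. Then every Leray solution $u^*$ is admissible. If $u^*$ has no eigenvalue on the imaginary axis, then, for all small $\ep$, the flow $(\rho^*_\ep,v^*_\ep)$ is Lyapunov stable in $X$ if and only if $u^*$ is spectrally stable.
\end{cor}

A Leray solution that is small in $B$ is admissible and spectrally stable, so Theorem \ref{thmC} applies in the setting of \cite{De2}. The convergence in \cite{De2} is measured in different norms, $L^r_t\dot B^s_{p,1}$, and its rate degenerates as $r\to\infty$, whereas \eqref{limit} is uniform in time. Remark \ref{example} gives arbitrarily large stable flows. We do not treat the time-dependent problem in exterior domains, and we do not claim that the exponent in \eqref{limit} is optimal. For $U=0$ the decay rate of large Leray solutions is unknown, and \eqref{adm} is a real hypothesis.

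We explain the difficulties. For Theorem \ref{thmA}, we split off an incompressible problem as in \cite{CJ}, and we use the extra regularity of the Laplacian of the effective pressure as in \cite{BdV,NP1}. In an unbounded domain, however, the only information at infinity is Leray's bound $\nabla u\in L^2$. It places the pressure and the compressible part of the velocity in $L^3$. Since $L^3\cdot L^6\subset L^2$, this is exactly enough for compressibility to act as a force of size $\ep^2$ in $\dot H^{-1}$, to which Leray's estimate applies.

For Theorem \ref{thmC}, the coefficient $u^*$ is neither small nor integrable in time, so it can be neither absorbed nor handled by Gr\"onwall's inequality. Deguchi \cite{De2} combined dispersion with viscous damping to deal with sources that do not decay. We use a dual form of this idea (Lemma \ref{disp}), which gains a power of $\ep$ in $L^2$-based norms. The Mach number then replaces the smallness of $u^*$ in the acoustic equation. High frequencies are controlled because the density is damped there at a rate that grows as $\ep\to0$. For the solenoidal part we combine the critical $L^\infty$-in-time estimate, in the spirit of Yamazaki \cite{Ya}, with an operator-valued Paley--Wiener theorem. Eigenvalue criteria for the incompressible equation are due to Sazonov \cite{Sa} and to Deuring and Neustupa \cite{DN}. The transfer of spectral stability to an artificial compressible system in a bounded domain was studied in \cite{KNT}.

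Section 2 collects product and linear estimates. Section 3 proves Theorems \ref{thmA} and \ref{thmB}. Section 4 proves Theorems \ref{thmC} and \ref{thmD} and the corollary.

\begin{nota}
We write $\dive(f\otimes g)=\sum_i\p_i(f_ig)$. The operators $\delj$ and $\dot S_j$ are the homogeneous dyadic blocks and low-frequency cut-offs of \cite{BCD}. The space $\dot H^{-1}(\Omega)$ is the dual of $Y^1_0=\{f\in Y^1:f|_{\p\Omega}=0\}$; it contains $L^{6/5}$. For a weight $\omega$ and a time $T$ given by the context,
$\|f\|_{\Lw(E)}=\sup_{0<t\le T}\omega(t)\|f(t)\|_E$.
Constants may depend on the fixed data, but never on $\ep$ or $T$. Further dependence is shown by a subscript, as in $C_M$ or $\lesssim_M$.
\end{nota}

\section{Preliminary}

Functions on $\Omega$ extend to $\R^3$ by an operator that is bounded on $L^\infty$, $H^k$, $Y^k$ and $E^k$, so the usual interpolation and Moser inequalities are available. For $k\ge2$ we have $H^k\subset E^k\subset Y^k\subset L^\infty$, and H\"older's inequality gives the continuous inclusions
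\begin{equation}\label{YE}
Y^k\cdot Y^k\subset E^k,\qquad Y^k\cdot E^k\subset H^k,\qquad Y^k\cdot H^l\subset H^l\quad(0\le l\le k).
\end{equation}
On $\R^3$ we use the embeddings $B\subset L^{3,\infty}$, $L^{3/2,\infty}\subset B^{-1/2}$, $X\subset L^q$ for $3<q\le\infty$, and $X\subset Y^3\subset X^1\subset\dot B^{3/2}_{2,1}\cap W^{1,\infty}$. The spaces $X$ and $X^1$ are algebras, and their elements multiply $H^2$ and $H^3$. If $\Phi$ is smooth, $\Phi(0)=0$ and $\|f\|_{L^\infty}$ is small, then $\|\Phi(f)\|\lesssim\|f\|$ in $B$ and in $\dot H^3$ (see \cite[Chapter 2]{BCD}).

\begin{lem}\label{prod}
\begin{enumerate}
\item[(i)] $\|fg\|_{B^{s-1}}\lesssim\|f\|_B\|g\|_{B^s}$ for $-1/2<s<3/2$.
\item[(ii)] $\|fg\|_{B^s}\lesssim\|f\|_{\dot B^{3/2}_{2,1}}\|g\|_{B^s}$ for $-3/2\le s<3/2$.
\item[(iii)] Let $s\in\{1/2,1\}$, $r=8s$ and $1/\ell=1/2+1/r$. Then $\|fg\|_{\dot B^{1/2}_{\ell,\infty}}\lesssim\|f\|_X\|g\|_{B^s}$.
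\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) are standard consequences of Bony's decomposition \cite[Theorems 2.47, 2.52]{BCD}. In (iii) we have $s+4/r=3/2$. Bernstein's inequality and $X\subset L^4\cap B^{1/2+1/r}$ give
\begin{gather*}
\|\dot S_jf\|_{L^r}\lesssim2^{j(s-1/2)}\|f\|_X,\qquad\|\dot S_jg\|_{L^r}\lesssim2^{j/r}\|g\|_{B^s},\\
\|\delj f\|_{L^2}\lesssim2^{-j(1/2+1/r)}\|f\|_X .
\end{gather*}
These bound the two paraproducts. The remainder lies in $\dot B^{s+1/2+1/r}_{1,\infty}\subset\dot B^{1/2}_{\ell,\infty}$.
\end{proof}

Let $\omega$ be positive and nonincreasing, or equal to $t^\theta$ or $(1+t)^\theta$ with $0\le\theta\le7/8$. Splitting the integral at $t/2$, we see that
\begin{equation}\label{weight}
\omega(t)\int_0^tme^{-m(t-\tau)}\omega(\tau)^{-1}d\tau\lesssim1\qquad(m,t>0).
\end{equation}
Since $\|\delj e^{tL_0}f\|_{L^2}\le e^{-c4^jt}\|\delj f\|_{L^2}$, it follows that, for $s'\le s$,
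\begin{equation}\label{heat}
\|e^{tL_0}f\|_{B^s}\lesssim t^{-\frac{s-s'}2}\|f\|_{B^{s'}},\qquad
\Big\|\int_0^te^{(t-\tau)L_0}f(\tau)d\tau\Big\|_{\Lw(B^s)}\lesssim\|f\|_{\Lw(B^{s-2})}.
\end{equation}
Define $\cK_cz(t)=\int_0^te^{(t-\tau)L_0}N_{c(\tau)}z(\tau)\,d\tau$. By \eqref{heat} and Lemma \ref{prod}(i),
\begin{equation}\label{bil}
\|\cK_cz\|_{\Lw(B^s)}\le C(\mu)\|c\|_{L^\infty(B)}\|z\|_{\Lw(B^s)},\qquad s\in\{0,\tfrac12,1\}.
\end{equation}

In the nonlinear estimates, $(s,r,\omega)$ will be one of the triples
\begin{equation}\label{triples}
(\tfrac12,\,4,\,e^{-\beta t})\ \text{ with }\beta\ge0,\qquad\text{or}\qquad(1,\,8,\,(1+t)^{1/4}),
\end{equation}
and $1/\ell=1/2+1/r$. The next lemma is the source of smallness in the acoustic equation.

\begin{lem}\label{disp}
The estimates \eqref{heat} hold for $W_\ep(t)$ in place of $e^{tL_0}$. For each triple \eqref{triples},
\begin{gather}
\|W_\ep\Psi_0\|_{L^\infty(X)}+\|W_\ep\Psi_0\|_{\Lw(B^s)}+\ep^{-1/4}\|W_\ep\Psi_0\|_{L^4(0,\infty;L^5)}\lesssim\|\Psi_0\|_X,\label{free}\\
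\Big\|\int_0^tW_\ep(t-\tau)(0,\QQ\dive H(\tau))\,d\tau\Big\|_{\Lw(B^s)}\lesssim\ep^{1/r}\|H\|_{\Lw(\dot B^{1/2}_{\ell,\infty})}.\label{gain}
\end{gather}
\end{lem}
\begin{proof}
In the variable $\psi=|\nabla|^{-1}\dive q+i\sigma$, the operator $W_\ep(t)$ is
$e^{-it|\nabla|/\ep}e^{t(\nu\Delta/2-U\cdot\nabla)}$.
The first factor is unitary on $L^2$. On the $j$-th block the second has norm $\lesssim e^{-c4^jt}$ in every $L^q$ \cite[Lemma 2.4]{BCD}. This gives \eqref{heat} and the first two bounds in \eqref{free}.

The Strichartz estimate for the wave equation \cite[Chapter 8]{BCD} states, after scaling, that for $r>2$ and $1/r+1/\ell'=1/2$,
\begin{equation}\label{str}
\|e^{\pm it|\nabla|/\ep}\delj\psi\|_{L^r(\R;L^{\ell'})}\lesssim\ep^{1/r}2^{2j/r}\|\delj\psi\|_{L^2}.
\end{equation}
With $r=4$ and Bernstein's inequality we get $\|\delj W_\ep\Psi_0\|_{L^4L^5}\lesssim\ep^{1/4}2^{13j/20}\|\delj\Psi_0\|_{L^2}$. This is summable in $j$ for $\Psi_0\in X$, which proves \eqref{free}.

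Let $I_j(t)$ be the $j$-th block of the integral in \eqref{gain}. Pair it with an $L^2$ function, move the wave group onto that function, and use \eqref{str}. Then
\[
\|I_j(t)\|_{L^2}\lesssim\ep^{1/r}2^{2j/r}\Big(\int_0^t\big(e^{-c4^j(t-\tau)}2^j\|\delj H(\tau)\|_{L^\ell}\big)^{r'}d\tau\Big)^{1/r'}.
\]
By \eqref{weight} for the weight $\omega^{r'}$,
\[
\omega(t)2^{js}\|I_j(t)\|_{L^2}\lesssim\ep^{1/r}2^{j(s+2/r-2/r'+1/2)}\|H\|_{\Lw(\dot B^{1/2}_{\ell,\infty})}.
\]
The exponent of $2^j$ equals $s+4/r-3/2=0$.
\end{proof}

Finally we recall the operator-valued Paley--Wiener theorem. Convolutions are taken over $(0,t)$.

\begin{thm}[{\cite{Gr}, \cite[Theorem 0.7]{Pr}}]\label{PW}
Let $E$ be a complex Banach space and let $K\in L^1(0,\infty;\mathcal L(E))$. If $I-\int_0^\infty e^{-\lambda t}K(t)dt$ is invertible whenever $\re\lambda\ge0$, then there is $K'\in L^1(0,\infty;\mathcal L(E))$ with $K'=K+K*K'=K+K'*K$.
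\end{thm}

\section{Low Mach number limit of stationary solutions}

Fix $R_0$ with $\R^3\setminus\Omega\subset\{|x|<R_0\}$. Fix $\chi\in C_c^\infty(\{|x|<2R_0\})$ equal to $1$ near $\{|x|\le R_0\}$. If $\Omega=\R^3$, all boundary conditions below are void. We begin with three linear lemmas.

For $f\in L^2(\Omega)^3$ define $\cG f\in Y^1$ by $\int\nabla\cG f\cdot\nabla\phi=\int f\cdot\nabla\phi$ for all $\phi\in Y^1$. Thus $\nabla\cG f$ is the gradient part in the Helmholtz decomposition of $f$. It equals $f$ if $f$ is a gradient, and $\Delta\cG f=\dive f$. The Helmholtz decomposition is bounded in $L^q(\Omega)$ for $1<q<\infty$ \cite[Section III.1]{Ga}. By regularity for the Neumann problem, $\|\cG f\|_{Y^k}\lesssim\|f\|_{H^{k-1}}$.

\begin{lem}\label{press}
\begin{enumerate}
\item[(i)] If $f=\nabla\Phi+\curl\psi+g$ with $\Phi\in E^1$, $\psi\in Y^1$ and $g\in L^{3/2}\cap L^2$, then
$\|\cG f\|_{L^3}\lesssim\|\Phi\|_{L^3}+\|\psi\|_{Y^1}+\|g\|_{L^{3/2}}$.
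\item[(ii)] If $k\in\{3,4\}$ and the vector field $V$ vanishes on $\p\Omega$, then
\[
\|V\cdot\nabla\cG f\|_{H^k}\lesssim(\|V\|_{L^\infty}+\|\nabla V\|_{H^k})(\|f\|_{H^{k-1}}+\|\dive f\|_{H^{k-1}}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) The field $\curl((1-\chi)\psi)$, extended by zero, is solenoidal and lies in $L^2(\R^3)$. Hence $\cG$ annihilates it, and $\cG f=\Phi+\cG(g+\curl(\chi\psi))$. The gradient of the last term is bounded in $L^{3/2}$, and Sobolev's inequality applies.

(ii) Put $G=\cG f$. The function $h=V\cdot\nabla G$ belongs to $H^{k-1}\cap H^1_0$, and
\[
\Delta h=V\cdot\nabla\dive f+2\nabla V:\nabla^2G+\Delta V\cdot\nabla G\in H^{k-2}.
\]
The claim follows from the Dirichlet estimate $\|h\|_{H^k}\lesssim\|\Delta h\|_{H^{k-2}}+\|h\|_{L^2}$.
\end{proof}

\begin{lem}\label{divinv}
There is a linear operator $\cJ$, bounded from $H^k$ to $Y^{k+1}$ for $0\le k\le4$, such that $\dive\cJ d=d$, $\cJ d|_{\p\Omega}=0$, and $\curl\cJ d=0$ for $|x|>2R_0$. If $d=\dive f+g$, then
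\[
\|\cJ d\|_{L^3}\lesssim\|d\|_{L^2}+\|f\|_{E^1}+\|g\|_{L^{3/2}}.
\]
For $\Omega=\R^3$ we may take $\cJ=\nabla\Delta^{-1}$.
\end{lem}
\begin{proof}
Extend $d$ linearly to $\tilde d\in H^k(\R^3)$, with mean zero on $\R^3\setminus\Omega$. Then $\zeta_0=\nabla\Delta^{-1}\tilde d$ has zero flux through $\p\Omega$. Solve the homogeneous Stokes system in $\Omega\cap\{|x|<2R_0\}$, with data $-\zeta_0$ on $\p\Omega$ and $0$ on the sphere. Multiply the solution by $\chi$, and restore the divergence condition with Bogovskii's operator in the shell $R_0<|x|<2R_0$ \cite[Sections III.3, IV.6]{Ga}. This gives a solenoidal field $\zeta_1$ supported in $|x|\le2R_0$, with $\|\zeta_1\|_{H^{k+1}}\lesssim\|d\|_{H^k}$. Set $\cJ d=\zeta_0+\zeta_1$.

If $d=\dive f+g$ and $\tilde f$ extends $f$, then $\tilde d-\dive\tilde f$ equals $g$ on $\Omega$, and it is bounded in $L^2$ on the bounded set $\R^3\setminus\Omega$. Now use that $\nabla\Delta^{-1}\dive$ is bounded on $L^3$ and that $\nabla\Delta^{-1}$ maps $L^{3/2}$ to $L^3$.
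\end{proof}

\begin{lem}\label{transp}
Let $c$ be a bounded vector field with $c|_{\p\Omega}=0$ and $\|\nabla c\|_{H^3}$ small enough. For $k\in\{3,4\}$ and $h\in H^k$, the equation $d+c\cdot\nabla d=h$ has a unique solution $d\in H^k$, and $\|d\|_{H^k}\le2\|h\|_{H^k}$.
\end{lem}
\begin{proof}
The flow of $c$ preserves $\Omega$. By the usual commutator estimate, the solution of $\p_tg+c\cdot\nabla g=0$ with $g(0)=h$ satisfies $\|g(t)\|_{H^k}\le e^{C\|\nabla c\|_{H^3}t}\|h\|_{H^k}$. Take $d=\int_0^\infty e^{-t}g(t)dt$. Uniqueness follows on multiplying the equation by $d$.
\end{proof}

We now solve the continuity equation and the gradient part of the momentum equation, for a given solenoidal field in
\[
\mathcal W_M=\{w\in Y^5:\ \dive w=0,\ w|_{\p\Omega}=-U,\ \|w\|_{Y^5}\le M\}.
\]
Let $\varrho$ be the local inverse of $P-P(1)$, so that $\varrho(0)=\varrho'(0)=1$. Given $(w,p,\zeta)$, we write
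\begin{equation}\label{abbr}
v=w+\zeta,\quad V=U+v,\quad\rho=\varrho(\ep^2p),\quad f=\rho F-\rho V\cdot\nabla v-\mu\curl\curl v .
\end{equation}
The stationary momentum equation then reads $\nabla(p-\nu\dive\zeta)=f$. In this section $\delta$ denotes the difference between two sets of such quantities.

\begin{prop}\label{red}
Let $F$ be as in Theorem \ref{thmA}, let $M>0$, and let $\ep$ be small depending on $M$. For each $w\in\mathcal W_M$ there is a unique pair $(p,\zeta)$ with $\ep\|p\|_{E^4}\le1$ and $\|\zeta\|_{E^5}\le1$ such that
\begin{equation}\label{redeq}
\dive(\rho V)=0,\qquad p-\nu\dive\zeta=\cG f,\qquad\zeta=\cJ\dive\zeta .
\end{equation}
It satisfies
\begin{equation}\label{redest}
\|p\|_{E^4}+\ep^{-2}\|\zeta\|_{E^5}\le C_M,\qquad\|\delta p\|_{E^3}+\ep^{-2}\|\delta\zeta\|_{E^4}\le C_M\|\delta w\|_{Y^4}.
\end{equation}
\end{prop}
\begin{proof}
Constants in this proof depend on $M$. Let $\mathcal Z$ be the set of pairs with $\ep\|p\|_{E^4}\le1$, $\|\zeta\|_{E^5}\le1$, $\zeta|_{\p\Omega}=0$, and $\curl\zeta=0$ for $|x|>2R_0$. It is complete for the distance $\ep^2\|\delta p\|_{E^3}+\|\delta\zeta\|_{E^4}$. For $(p,\zeta)\in\mathcal Z$, put $\kappa=(\varrho'/\varrho)(\ep^2p)$ and $G=\cG f$. Define $(\bar p,\bar\zeta)$ by
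\begin{equation}\label{iter}
d+\nu\ep^2\kappa V\cdot\nabla d=-\ep^2\kappa V\cdot\nabla G,\qquad\bar p=G+\nu d,\qquad\bar\zeta=\cJ d .
\end{equation}
Since $\ep^2\kappa\nabla p=\nabla\log\rho$, the fixed points of this map are exactly the solutions of \eqref{redeq}.

We have $\|\rho-1\|_{E^4}+\|\kappa-1\|_{E^4}\lesssim\ep$. By \eqref{YE}, $\rho F-\rho V\cdot\nabla v$ is bounded in $H^4$. Hence $f$ and $\dive f$ are bounded in $H^3$. Write $F=\nabla\Phi_F+\curl\psi_F$ with $\Phi_F,\psi_F\in H^1(\R^3)$. The identities $U\cdot\nabla w=\curl(w\times U)$ and $U\cdot\nabla\zeta=\nabla(U\cdot\zeta)+\curl\zeta\times U$ give
\begin{equation}\label{fdec}
\begin{aligned}
f={}&\nabla(\Phi_F-U\cdot\zeta)+\curl(\psi_F-w\times U-\mu\curl v)\\
&+\big[(\rho-1)F-(\rho V-U)\cdot\nabla v-\curl\zeta\times U\big].
\end{aligned}
\end{equation}
The bracket is bounded in $L^{3/2}$, because $L^6\cdot L^2\subset L^{3/2}$ and $\curl\zeta$ has bounded support. As $V|_{\p\Omega}=0$, Lemma \ref{press} yields
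\[
\|G\|_{E^4}+\|V\cdot\nabla G\|_{H^4}\lesssim1 .
\]
By Lemma \ref{transp}, $d$ is well defined, $\|d\|_{H^4}\lesssim\ep^2$ and $\|\bar p\|_{E^4}\lesssim1$. Moreover, \eqref{iter} says that
\begin{equation}\label{ddec}
d=-\ep^2\dive(\bar pU)-\ep^2(\kappa V-U)\cdot\nabla\bar p ,
\end{equation}
and the last term is $O(\ep^2)$ in $L^{3/2}$. Lemma \ref{divinv} gives $\|\bar\zeta\|_{E^5}\lesssim\ep^2$. So $\mathcal Z$ is mapped into itself.

Take two triples $(w_i,p_i,\zeta_i)$, and set $\Theta=\|\delta w\|_{Y^4}+\ep^2\|\delta p\|_{E^3}+\|\delta\zeta\|_{E^4}$. By \eqref{YE},
\[
\|\delta\rho\|_{E^3}+\|\delta(\kappa V)\|_{Y^3}+\|\delta f\|_{H^2}+\|\dive\delta f\|_{H^2}\lesssim\Theta .
\]
Lemma \ref{press} with $k=3$ and the difference of \eqref{fdec} give $\|\delta G\|_{E^3}+\|V_2\cdot\nabla\delta G\|_{H^3}\lesssim\Theta$. Next,
\[
\delta d+\nu\ep^2\kappa_2V_2\cdot\nabla\delta d=-\ep^2\kappa_2V_2\cdot\nabla\delta G-\ep^2\delta(\kappa V)\cdot\nabla\bar p_1 .
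\]
Hence $\|\delta d\|_{H^3}\lesssim\ep^2\Theta$ and $\|\delta\bar p\|_{E^3}\lesssim\Theta$. The difference of \eqref{ddec} and Lemma \ref{divinv} now give
\[
\ep^2\|\delta\bar p\|_{E^3}+\|\delta\bar\zeta\|_{E^4}\lesssim\ep^2\Theta .
\]
For $\delta w=0$ this is the contraction property. At fixed points it gives the second estimate in \eqref{redest}.
\end{proof}

For the pair of Proposition \ref{red} we have $\rho V\cdot\nabla v=\dive(\rho V\otimes v)$. Therefore
\begin{equation}\label{fR}
f=F+R(w)-(U+w)\cdot\nabla w+\mu\Delta w-\nabla(U\cdot\zeta),
\end{equation}
where
\begin{gather*}
R(w)=(\rho-1)F-\dive\Sigma-\curl\zeta\times U-\mu\curl\curl\zeta,\\
\Sigma=(\rho-1)V\otimes v+\zeta\otimes v+w\otimes\zeta .
\end{gather*}
Suppose that, for some $\Pi$,
\begin{equation}\label{reduced}
(U+w)\cdot\nabla w-\mu\Delta w+\nabla\Pi=F+R(w).
\end{equation}
Then $f$ is a gradient, so $f=\nabla\cG f$. By \eqref{redeq}, \emph{the pair $(\rho,v)$ is then a stationary solution of \eqref{eq}.}

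Let $\cH=\dot H^{-1}(\Omega)\cap H^3(\Omega)$. We apply $Y^k\cdot E^k\subset H^k$ to $\Sigma$, and $L^3\cdot L^2\subset L^{6/5}$ to $(\rho-1)F$. Since $\curl\zeta$ has bounded support, \eqref{redest} gives
\begin{equation}\label{Rest}
\|R(w)\|_\cH\le C_M\ep^2,\qquad\|\delta R\|_{H^2}\le C_M\ep^2\|\delta w\|_{Y^4}.
\end{equation}
The map $R:\mathcal W_M\to\cH$ is also weakly sequentially continuous. Indeed, let $w_n\rightharpoonup w$. Along a subsequence, $(w_n,p_n,\zeta_n)$ converges weakly and in $C^2_{loc}$, so $f_n$ converges weakly in $L^2$. The limit satisfies \eqref{redeq}, and by uniqueness it is the triple attached to $w$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $a\in C_c^\infty(\overline\Omega)$ be a Leray--Hopf extension \cite[Sections IX.4, X.4]{Ga}. It is solenoidal, equals $-U$ on $\p\Omega$, and satisfies
\[
\Big|\int(z\cdot\nabla a)\cdot z\Big|\le\frac\mu2\|\nabla z\|_{L^2}^2\qquad\text{for all solenoidal }z\in Y^1_0 .
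\]
If $\Omega=\R^3$, take $a=0$. Let $\mathcal Sh\in Y^1_0$ be the weak solution of $-\mu\Delta z+\nabla\Pi=h$, $\dive z=0$. By Stokes regularity \cite[Chapters IV, V]{Ga}, $\|\mathcal Sh\|_{Y^5}\lesssim\|h\|_\cH$. Put $\chi_n=\chi(\cdot/n)$ and $U_n=\frac12\curl(\chi_n\,U\times x)$. The fields $U_n$ are solenoidal, compactly supported, bounded in $W^{3,\infty}$, and equal to $U$ for $|x|\le nR_0$. Set
\[
F_0=F+\mu\Delta a-(U+a)\cdot\nabla a,\qquad Q_n(z)=(U_n+a)\cdot\nabla z+z\cdot\nabla a+\chi_n\curl z\times z .
\]

Suppose that $z\in Y^5$ satisfies $z=\theta\mathcal S(h-Q_n(z))$, where $0\le\theta\le1$ and $\|h\|_\cH\le\|F_0\|_\cH+1$. Testing with $z$ gives $\mu\|\nabla z\|_{L^2}\le2\|h\|_{\dot H^{-1}}$. By Stokes regularity in the form $\|z\|_{Y^5}\lesssim\|h-Q_n(z)\|_{H^3}+\|z\|_{Y^1}$ and Moser's inequality,
\[
\|z\|_{Y^5}\lesssim1+(1+\|z\|_{L^\infty})\|z\|_{Y^4}\lesssim1+\|z\|_{Y^5}^{7/8}.
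\]
Here we used $\|z\|_{L^\infty}\lesssim\|z\|_{Y^1}^{7/8}\|z\|_{Y^5}^{1/8}$ and $\|z\|_{Y^4}\lesssim\|z\|_{Y^1}^{1/4}\|z\|_{Y^5}^{3/4}$. Hence $\|z\|_{Y^5}<M_*$, with $M_*$ independent of $n$, $\theta$ and $h$.

Take $M=M_*+\|a\|_{Y^5}$, and choose $\ep_0$ so that Proposition \ref{red} applies and $\|R(w)\|_\cH\le1$ on $\mathcal W_M$. Let $J_n$ be orthogonal projections of finite rank in the separable Hilbert space $\cH$ that converge strongly to the identity. Consider
\[
\Phi_n(z)=\mathcal S\big(F_0+J_nR(a+z)-Q_n(z)\big)
\]
on the closed ball of radius $M_*$ in the space of solenoidal fields in $Y^5\cap Y^1_0$. The term $J_nR$ is continuous and has bounded range of finite dimension. The term $Q_n$ is continuous, and bounded in $H^4$ with fixed compact support. So $\Phi_n$ is compact. By the a priori bound, $z=\theta\Phi_n(z)$ has no solution on the boundary of the ball. The Leray--Schauder theorem gives a fixed point $z_n$.

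Along a subsequence, $z_n\to z$ weakly in $Y^5$ and in $C^3_{loc}$. Then $J_nR(a+z_n)\rightharpoonup R(a+z)$ in $\cH$. Since $\curl z\times z=z\cdot\nabla z-\nabla|z|^2/2$, the field $w=a+z$ solves \eqref{reduced}. This gives the stationary solution, and its bounds follow from \eqref{redest}. Finally, as $\ep\to0$, the bounds for $v$ in $Y^5$ and for $p$ in $E^4$ give convergent subsequences in $C^3_{loc}$ and $C^2_{loc}$. Since $\rho-1=\ep^2p+O(\ep^4)$, we can pass to the limit in \eqref{eq}.
\end{proof}

For the rest of the paper $\Omega=\R^3$. An admissible $u^*$ can be written as
\begin{equation}\label{split}
u^*=u_1+u_2,\qquad u_1\in C_c^\infty,\qquad\|u_2\|_{B\cap\dot H^5}<\eta_0 .
\end{equation}
Indeed, $\|\dot S_ju^*\|_{B\cap\dot H^5}<\eta_0$ for very negative $j$, and $u^*-\dot S_ju^*$ lies in $H^5$, where $C_c^\infty$ is dense.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $k\in\{4,5\}$, and consider the solenoidal fields in $B\cap\dot H^k$. The symbol of $L_0^{-1}$ is bounded by $(\mu|\xi|^2)^{-1}$. By Lemma \ref{prod}(i) and Moser's inequality, $L_0^{-1}N_{u_2}$ has norm at most $1/2$ if $\eta_0$ is small. The operator $L_0^{-1}N_{u_1}$ is compact, since $z\mapsto u_1\otimes z$ is compact into $L^1\cap H^{k-1}$. As $0$ is not an eigenvalue, the Fredholm alternative shows that $L$ is an isomorphism from $B\cap\dot H^k$ onto $B^{-3/2}\cap\dot H^{k-2}$ on solenoidal fields.

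Let $w=u^*+z$, with $z$ solenoidal and $\|z\|_{B\cap\dot H^5}\le1$. Now $\curl\zeta=0$. Each term of $\Sigma$ is the product of $v$ or $w$, which is bounded in $L^{3,\infty}$, with a factor that is $O(\ep^2)$ in $L^3$. We use $L^3\cdot L^{3,\infty}\subset B^{-1/2}$ for $\Sigma$ and $\delta\Sigma$, and Lemma \ref{prod}(ii) for $(\rho-1)F$ and $\delta\rho\,F$. With \eqref{redest} and \eqref{Rest}, this gives
\[
\|R(w)\|_{B^{-3/2}\cap\dot H^3}\lesssim\ep^2,\qquad\|\delta R\|_{B^{-3/2}\cap\dot H^2}\lesssim\ep^2\|\delta z\|_{B\cap\dot H^4}.
\]
Equation \eqref{reduced} reads $z=L^{-1}\PP(\dive(z\otimes z)-R(u^*+z))$. For a suitable $C$ and small $\ep$, the right-hand side maps the ball $\|z\|_{B\cap\dot H^5}\le C\ep^2$ into itself and is a contraction in the norm of $B\cap\dot H^4$. The ball is complete for this norm, so there is a fixed point.

In view of \eqref{redest}, it remains to show that $\|p\|_{L^2}+\ep^{-2}\|\zeta\|_{L^2}\lesssim1$. The continuity equation gives
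\[
\zeta=-\QQ((\rho-1)V)=-\ep^2\QQ(pU)+O_{L^2}(\ep^2).
\]
By \eqref{redeq} and \eqref{fR},
\[
p+U\cdot\zeta=\nu\dive\zeta+\Delta^{-1}\dive\big(\rho F-\dive(w\otimes w+\Sigma)\big).
\]
The right-hand side is bounded in $L^2$, because $w\in X\subset L^4$. So $p-\ep^2U\cdot\QQ(pU)$ is bounded in $L^2\cap L^3$. A Neumann series, which converges both in $L^3$ and in $L^2\cap L^3$, bounds $p$ in $L^2$. The bound for $\zeta$ follows.
\end{proof}

\begin{lem}\label{oseen}
If $U\ne0$ and $F\in L^1\cap H^4$, then the left-hand side of \eqref{adm} vanishes for every Leray solution.
\end{lem}
\begin{proof}
Integrating first in the direction of $U$, we find for $\re\lambda\ge0$ that
\begin{equation}\label{wake}
\int_{|\xi|\sim2^j}\big|\lambda+\mu|\xi|^2+iU\cdot\xi\big|^{-2}d\xi\le C(\mu)|U|^{-1}.
\end{equation}
Hence $\|\delj L_0^{-1}\PP F\|_{L^2}\lesssim\|F\|_{L^1}$. By the theorem of Babenko and Galdi (\cite{Ba}, \cite[Section X.6]{Ga}), if $U\neq0$ and $F\in L^1\cap L^\infty$, then every Leray solution lies in $L^q$ for all $q>2$. Thus $u^*\otimes u^*\in L^{3/2}\subset\dot H^{-1/2}$, and $u^*+L_0^{-1}\PP F=L_0^{-1}\PP\dive(u^*\otimes u^*)\in\dot H^{1/2}$.
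\end{proof}

\begin{rem}\label{example}
Any solenoidal $u^*\in C_c^\infty$, however large, is an admissible Leray solution for $F=(U+u^*)\cdot\nabla u^*-\mu\Delta u^*$. It is spectrally stable once $|U|$ is large. Indeed, if $z=(\lambda-L_0)^{-1}N_{u^*}z$ and $\re\lambda\ge0$, then \eqref{wake} and $\|u^*\otimes z\|_{L^1\cap L^2}\lesssim\|z\|_B$ give
\[
2^{j/2}\|\delj z\|_{L^2}\le C\min\big(2^{3j/2}|U|^{-1/2},2^{-j/2}\big)\|z\|_B\le C|U|^{-1/8}\|z\|_B ,
\]
with $C$ independent of $U$.
\end{rem}

\section{Low Mach number limit of non-stationary solutions}

We first turn spectral stability into an estimate for the incompressible linearized problem.

\begin{prop}\label{lin}
Let $u^*$ be admissible and spectrally stable. There is $\eta_1>0$ with the following property. Let $c\in C([0,T];X)$ satisfy $\|c\|_{L^\infty(X)}\le M$, and $\|c(t)-u^*\|_B\le\eta_1$ for $T_0\le t\le T$. Let $(s,\omega)$ be $(\frac12,1)$ or $(1,(1+t)^{1/4})$. Then every solenoidal $z\in C([0,T];B^s)$ satisfies
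\[
\|z\|_{\Lw(B^s)}\le C_{M,T_0}\|z-\cK_cz\|_{\Lw(B^s)} .
\]
If $T_0=0$, the constant does not depend on $M$.
\end{prop}
\begin{proof}
All spaces in this proof consist of complex solenoidal fields.

\emph{Step 1: the tail.} Use \eqref{split}, with $\eta_0$ so small that $\cK_{u_2}$ has norm at most $1/2$ in all the spaces in \eqref{bil}. Define $S(\cdot)f=\sum_{n\ge0}\cK_{u_2}^n(e^{\cdot L_0}f)$, which solves $\p_tz=(L_0+N_{u_2})z$ with $z(0)=f$. By \eqref{heat} and \eqref{bil} with $\omega=t^{(s-s')/2}$,
\begin{equation}\label{Sest}
\|S(t)f\|_{B^s}\lesssim t^{-\frac{s-s'}2}\|f\|_{B^{s'}},\qquad s\in\{0,\tfrac12,1\},\quad s-\tfrac74\le s'\le s .
\end{equation}
Uniqueness for the integral equation shows that $S(t+t')=S(t)S(t')$.

\emph{Step 2: an integrable kernel.} Let $s\in\{\frac12,1\}$. Since $u_1\in C_c^\infty$, the operator $N_{u_1}$ maps $B^s$ into $B^{s'}$ for $-\frac74\le s'\le s-1$, and it is compact into $B^{-7/4}$. Put $K(t)=S(t)N_{u_1}$. We apply \eqref{Sest} directly, or twice along $B^{-7/4}\to B^0\to B^{s'}$. This shows that $K(t)$ is compact on $B^s$ and that
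\begin{equation}\label{Kest}
\|K(t)z\|_{B^{s'}}\lesssim\min\big(t^{-1/2},\,t^{-7/8-s'/2}\big)\|z\|_{B^s},\qquad s'\in\{\tfrac12,s\}.
\end{equation}
For fixed $c\in X$, Lemma \ref{prod}(ii) shows that $k_c(t)=e^{tL_0}N_c$ is continuous from $(0,\infty)$ to $\mathcal L(B^s)$, with
\begin{equation}\label{kc}
\|k_c(t)\|_{\mathcal L(B^s)}\lesssim t^{-1/2}\|c\|_X .
\end{equation}
Hence $K=\sum_{n\ge0}k_{u_2}^{*n}*k_{u_1}$ is norm continuous for $t>0$. By \eqref{Kest}, $\omega K\in L^1(0,\infty;\mathcal L(B^s))$.

\emph{Step 3: the case $c=u^*$.} Let $\re\lambda\ge0$. The operator $\widehat K(\lambda)=\int_0^\infty e^{-\lambda t}K(t)dt$ is compact. Suppose that $\widehat K(\lambda)z=z$. Then $z\in B$ by \eqref{Kest}. Taking the Laplace transform of the equation for $S(t)N_{u_1}z$ gives $(\lambda-L_0-N_{u_2})z=N_{u_1}z$. So $Lz=\lambda z$, and $z=0$. Therefore $I-\widehat K(\lambda)$ is invertible, and Theorem \ref{PW} gives
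\begin{equation}\label{PWest}
\|z\|_{\Lw(B^s)}\lesssim\|z-K*z\|_{\Lw(B^s)}
\end{equation}
for $\omega=1$. For $s=1$ let $\omega_m=(1+mt)^{1/4}$ with $0<m\le1$. Since $\omega_m(t)\le\omega_m(t-\tau)\omega_m(\tau)$,
\[
\|\omega_m(K*z)-K*(\omega_mz)\|_{L^\infty(B^1)}\le\|\omega_mz\|_{L^\infty(B^1)}\int_0^\infty(\omega_m-1)\|K\|\,dt .
\]
The integral tends to $0$ with $m$. Applying the unweighted estimate to $\omega_mz$ with a small $m$ proves \eqref{PWest} for $\omega=(1+t)^{1/4}$. Finally, $z-K*z=(I-\cK_{u_2})^{-1}(z-\cK_{u^*}z)$. This proves the proposition for $c=u^*$.

\emph{Step 4: general $c$.} Let $h=z-\cK_cz$. On $[0,\min(T,T_0)]$, \eqref{kc} and the singular Gr\"onwall inequality give $\|z(t)\|_{B^s}\le C_{M,T_0}\|h\|_{\Lw(B^s)}$. Now write
\[
z-\cK_{u^*}z=h+\cK_{c-u^*}(1_{t<T_0}z)+\cK_{c-u^*}(1_{t\ge T_0}z),
\]
and use Step 3 and \eqref{bil}. The last term is absorbed if $\eta_1$ is small.
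\end{proof}

We turn to the compressible problem. Until the end of Lemma \ref{slave} we assume only the hypotheses of Theorem \ref{thmB}. We drop the index $\ep$ and write
\[
\rho=1+\ep b,\qquad\rho^*=1+\ep b^*,\qquad Z=(\sigma,w)=(b-b^*,v-v^*).
\]
By \eqref{stest}, $\|b^*\|_{H^4}\lesssim\ep$.

By a strong solution we mean one with $(b,v)-(b_0,v_0)\in C([0,T];H^3)$ and $\nabla^4v\in L^2(0,T;L^2)$. For data in $X$, subtracting a mollification of the data gives a symmetric hyperbolic--parabolic problem with data and source in $H^3$. The classical iteration \cite{MN} therefore gives a unique local strong solution. It can be continued while $\|Z\|_X$ stays bounded and $\rho$ stays close to $1$. The same holds for \eqref{ieq}. The energy identities below are justified by Friedrichs mollifiers.

In the next lemma it is essential that the constant does not depend on $M$.

\begin{lem}\label{energy}
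Suppose that $\|Z\|_X\le M$ and $\|\nabla Z\|_{L^\infty}\le M_0$ on $[0,T]$. If $\ep$ is small depending on $M$ and $M_0$, then for each triple \eqref{triples},
\[
\|Z\|_{\Lw(X^s)}\le C_{M_0}\big(\|Z(0)\|_X+\|Z\|_{\Lw(B^s)}\big).
\]
\end{lem}
\begin{proof}
Put $\gamma=P'(\rho)/\rho$ and $\gamma^*=P'(\rho^*)/\rho^*$. Then
\begin{equation}\label{peq}
(D+v\cdot\nabla)\sigma+\ep^{-1}\rho\dive w=f_1,\qquad(D+v\cdot\nabla)w+\ep^{-1}\gamma\nabla\sigma-\cA w=f_2,
\end{equation}
where
\begin{align*}
f_1&=-w\cdot\nabla b^*-\sigma\dive v^*,\\
f_2&=-w\cdot\nabla v^*-\ep^{-1}(\gamma-\gamma^*)\nabla b^*+(1/\rho-1/\rho^*)\cA v^*+(1/\rho-1)\cA w .
\end{align*}
By \eqref{stest},
\[
\|f_1\|_{H^3}\le C\|Z\|_{X^s},\qquad\|f_2\|_{H^2}\le(C+\ep C_M)\|Z\|_{X^s}+\ep C_M\|\nabla^4w\|_{L^2}.
\]

Apply $\p^\alpha$ with $|\alpha|=3$ to \eqref{peq}. The commutators have the form $[\p^\alpha,g]\nabla Z$, with $g\in\{v,b,(\gamma-1)/\ep\}$. When $\ep M$ is small, $\|\nabla g\|_{L^\infty}\lesssim1+M_0$ and $\|\nabla^3g\|_{L^2}\lesssim1+\|\nabla^3Z\|_{L^2}$. So Moser's inequality gives
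\[
\|[\p^\alpha,g]\nabla Z\|_{L^2}\lesssim\|\nabla g\|_{L^\infty}\|\nabla^3Z\|_{L^2}+\|\nabla^3g\|_{L^2}\|\nabla Z\|_{L^\infty}\le C_{M_0}\|Z\|_{X^s}.
\]
Multiply the differentiated equations by $(\gamma/\rho)\p^\alpha\sigma$ and $\p^\alpha w$, and integrate. The singular terms add up to $-\ep^{-1}\int\p^\alpha\sigma\,\nabla\gamma\cdot\p^\alpha w$, and $\ep^{-1}|\nabla\gamma|\le C_{M_0}$. Also $|(D+v\cdot\nabla)(\gamma/\rho)|\lesssim|\dive v|\le C_{M_0}$. In the term with $f_2$ we integrate by parts once. Thus $\mathcal E_0=\sum_{|\alpha|=3}\int(\frac\gamma\rho|\p^\alpha\sigma|^2+|\p^\alpha w|^2)$ satisfies, for small $\ep$ and some $c_1=c_1(\mu,\nu)>0$,
\begin{equation}\label{E0}
\mathcal E_0'+c_1\|\nabla^4w\|_{L^2}^2\le C_{M_0}\|Z\|_{X^s}^2 .
\end{equation}

By \eqref{peq}, the $\dot H^2$ norms of $D\sigma+\ep^{-1}\dive w$ and $Dw+\ep^{-1}\nabla\sigma$ are at most $C_M(\|Z\|_{X^s}+\|\nabla^4w\|_{L^2})$. Hence $\mathcal E_1=\sum_{i,j}\int\p_i\p_jw\cdot\nabla\p_i\p_j\sigma$ satisfies
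\begin{equation}\label{E1}
\ep\mathcal E_1'+\|\nabla^3\sigma\|_{L^2}^2\le3\|\nabla^3w\|_{L^2}^2+\ep C_M\big(\|Z\|_{X^s}^2+\|\nabla^4w\|_{L^2}^2\big).
\end{equation}
Let $\mathcal E=\mathcal E_0+\Lambda\ep\mathcal E_1$. First choose $\Lambda=\Lambda(M_0)$ so large that $\Lambda\|\nabla^3\sigma\|_{L^2}^2$ dominates the corresponding term on the right of \eqref{E0}. Then take $\ep$ so small that $\Lambda\ep C_M\ll1$; in particular $\mathcal E\sim\|\nabla^3Z\|_{L^2}^2$. The terms with $\nabla^3w$ are handled by $\|\nabla^3w\|_{L^2}\le\theta\|\nabla^4w\|_{L^2}+C_\theta\|w\|_{B^s}$, with $\theta=\theta(M_0)$ small. We obtain
\[
\mathcal E'+\mathcal E\le C_{M_0}\|Z\|_{B^s}^2 .
\]
Integrate, and use \eqref{weight} for the weight $\omega^2$.
\end{proof}

At low frequencies we use the momentum, whose equation is in divergence form. Set
\[
n=\rho v-\rho^*v^*=w+\ep h,\qquad h=bw+\sigma v^*,\qquad y=\PP n,\quad q=\QQ n,\quad\Psi=(\sigma,q).
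\]
If $\|Z\|_X\le M$, then $\|h\|_{X^s}\le C_M\|Z\|_{X^s}$. So the $X^s$ norms of $Z$ and $(\sigma,n)$ agree up to a factor $2$ when $\ep$ is small. The next lemma says that $\Psi$ is almost a free wave, that $y$ controls the whole solution, and that $y$ almost solves the incompressible equation.

\begin{lem}\label{slave}
Suppose that $\|Z\|_X\le M$ on $[0,T]$, and that $\ep$ is small depending on $M$. For each triple \eqref{triples}, with $\cN=\|Z\|_{\Lw(X^s)}$,
\begin{gather}
\|\Psi-W_\ep(\cdot)\Psi(0)\|_{\Lw(B^s)}\le C_M\ep^{1/r}\cN,\label{acest}\\
\cN\le C_M\big(\|Z(0)\|_X+\|y\|_{\Lw(B^s)}\big).\label{slaving}
\end{gather}
Moreover,
\begin{equation}\label{yeq}
y=e^{tL_0}y(0)+\cK_{u^*+y/2}\,y+\Gamma,
\end{equation}
where
\begin{equation}\label{Gest}
\|\Gamma\|_{L^\infty(B)}\le C_M\ep^{1/4}\|Z\|_{L^\infty(X)},\qquad\|\Gamma\|_{\Lw(B^s)}\le C_M\big(\|Z(0)\|_X+\ep^{1/r}\cN\big).
\end{equation}
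\end{lem}
\begin{proof}
We have $\ep^{-2}(P(\rho)-P(\rho^*))=\ep^{-1}\sigma+\tilde b\sigma$, where
\[
\tilde b=\ep^{-1}\int_0^1\big(P'(\rho^*+\theta\ep\sigma)-1\big)d\theta,\qquad\|\tilde b\|_X\le C_M .
\]
Also $\rho v\otimes v-\rho^*v^*\otimes v^*=n\otimes v+\rho^*v^*\otimes w=H_0+\ep H_1$, where
\begin{align*}
H_0&=u^*\otimes n+n\otimes u^*+n\otimes n,\\
\ep H_1&=n\otimes(v^*-u^*-\ep h)+(\rho^*v^*-u^*)\otimes w-\ep u^*\otimes h .
\end{align*}
Subtracting the stationary equations from \eqref{eq} in conservative form, we get
\begin{equation}\label{neq}
D\sigma+\ep^{-1}\dive n=0,\qquad Dn+\ep^{-1}\nabla\sigma-\cA n=-\dive H_0-\nabla(\tilde b\sigma)+\ep g,
\end{equation}
with $g=\sigma F-\cA h-\dive H_1$. Put $H=H_0+\tilde b\sigma I$. By Lemma \ref{prod} and \eqref{stest},
\begin{equation}\label{gH}
\|g\|_{B^{s-2}}+\|H\|_{\dot B^{1/2}_{\ell,\infty}}\le C_M\|Z\|_{X^s}.
\end{equation}

We compare the gradient part of \eqref{neq} with \eqref{ac}, which is the artificial viscosity system of Hoff and Zumbrun \cite{HZ}. Let $\tilde q=q+\frac{\nu\ep}2\nabla\sigma$. Since $\QQ\cA n=\nu\Delta q$,
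\begin{gather*}
(D-\tfrac\nu2\Delta)\sigma+\ep^{-1}\dive\tilde q=0,\\
(D-\tfrac\nu2\Delta)\tilde q+\ep^{-1}\nabla\sigma=-\QQ\dive H+\ep\big(\QQ g-\tfrac{\nu^2}4\nabla\Delta\sigma\big).
\end{gather*}
We have $\|\nabla\Delta\sigma\|_{B^{s-2}}\lesssim\|Z\|_{X^s}$ and $\|\tilde q-q\|_{B\cap B^s}\lesssim\ep\|Z\|_{X^s}$. In Duhamel's formula, apply \eqref{gain} to the term with $H$, and \eqref{heat} for $W_\ep$ to the others. By \eqref{gH} this gives \eqref{acest}.

Next, \eqref{acest} and \eqref{free} give
\[
\|Z\|_{\Lw(B^s)}\lesssim\|Z(0)\|_X+\|y\|_{\Lw(B^s)}+C_M\ep^{1/r}\cN .
\]
Insert this in Lemma \ref{energy}, with $M_0=CM$, and absorb the last term. This proves \eqref{slaving}.

Applying $\PP$ to \eqref{neq} gives \eqref{yeq}, with
\[
\Gamma=\cK_cq+\ep\int_0^te^{(t-\tau)L_0}\PP g\,d\tau,\qquad c=u^*+y+q/2 .
\]
The second bound in \eqref{Gest} follows from \eqref{heat}, \eqref{bil}, \eqref{free}, \eqref{acest} and \eqref{gH}. For the first, let $q^L$ be the vector part of $W_\ep(t)\Psi(0)$. The contributions of $g$ and of $q-q^L$ are bounded in the same way, with $\omega=1$. For $q^L$, H\"older's inequality in time gives
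\[
2^{j/2}\|\delj\cK_cq^L(t)\|_{L^2}\lesssim\|c\otimes q^L\|_{L^4L^2}\le\|c\|_{L^\infty L^{10/3}}\|q^L\|_{L^4L^5}\le C_M\ep^{1/4}\|Z(0)\|_X .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apart from $\eta$ and $C_*$, constants in this proof may depend on $A$ and $T_0$.

\emph{Step 1: the incompressible flow.} The difference $\tilde u=u-u^*$ satisfies
\begin{equation}\label{ueq}
\tilde u=e^{tL_0}\tilde u(0)+\cK_{u^*+\tilde u/2}\,\tilde u .
\end{equation}
Restart this equation at time $T_0$. As long as $\|\tilde u\|_B\le\eta_1$, Proposition \ref{lin} gives $\|\tilde u(t)\|_B\le C_*\eta$, where $C_*\ge1$ does not depend on $A$ or $T_0$. If $C_*\eta\le\eta_1/2$, this bound therefore holds for all $t\ge T_0$ in the lifespan. By interpolation, $\|\tilde u\|_{L^\infty}\|\tilde u\|_{\dot H^3}\lesssim\|\tilde u\|_B\|\tilde u\|_{\dot H^4}$. Hence
\[
\frac{d}{dt}\|\tilde u\|_{\dot H^3}^2+2\mu\|\tilde u\|_{\dot H^4}^2\le C\big(\|\tilde u\|_B\|\tilde u\|_{\dot H^4}+\|u^*\|_X\|\tilde u\|_X\big)\|\tilde u\|_{\dot H^4},
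\]
with an absolute constant $C$. Decrease $\eta$ so that the first term on the right is absorbed. Interpolating $\|\tilde u\|_X$ between $B$ and $\dot H^4$, we get $\frac d{dt}\|\tilde u\|_{\dot H^3}^2+\|\tilde u\|_{\dot H^3}^2\le C$ for $t\ge T_0$. So $u$ is global and bounded in $X$.

\emph{Step 2: comparison.} Let $M$ be a large constant, to be fixed in Step 3, and suppose that $\|Z\|_X\le M$ on $[0,T]$. Put $z=y-\tilde u$. Then $\|z(0)\|_B\lesssim\ep$. By \eqref{yeq} and \eqref{ueq},
\[
z-\cK_{u+z/2}\,z=e^{tL_0}z(0)+\Gamma .
\]
As long as $\|z\|_B\le\eta_1/2$, Proposition \ref{lin} and \eqref{Gest} give $\|z\|_B\le C_M\ep^{1/4}$. For small $\ep$ this holds on all of $[0,T]$, by continuity. Together with \eqref{acest}, we obtain
\begin{equation}\label{comp}
\|y-\tilde u\|_{L^\infty(B)}+\|\Psi-W_\ep(\cdot)\Psi(0)\|_{L^\infty(B)}\le C_M\ep^{1/4}.
\end{equation}

\emph{Step 3: global existence.} Let $Z^a=W_\ep(t)\Psi(0)+(0,\tilde u)$. By Step 1 and \eqref{free}, $\|Z(0)\|_X+\|Z^a\|_{L^\infty(X)}\le A_1$, with $A_1$ independent of $M$. By \eqref{comp}, $\|Z-Z^a\|_B\le C_M\ep^{1/4}$. Since $\|\nabla f\|_{L^\infty}\lesssim\|f\|_B^{1/5}\|f\|_{\dot H^3}^{4/5}$, it follows that
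\[
\|Z\|_B+\|\nabla Z\|_{L^\infty}\le CA_1+C_M\ep^{1/20}\le CA_1+1=:M_0
\]
on $[0,T]$, once $\ep$ is small depending on $M$. Lemma \ref{energy} now gives
\[
\|Z\|_{L^\infty(X)}\le C_{M_0}(A_1+M_0),
\]
and the right-hand side does not depend on $M$. Choose $M$ larger than twice this number and than $2A_1$, and then choose $\ep_1$. By continuity, the solution is global and $\|Z\|_X\le M$ for all time. Now \eqref{limit} follows from \eqref{comp}, \eqref{stest} and \eqref{free}, because $n-w$ and $\Psi(0)-(b_0,\QQ v_0)$ are $O(\ep)$ in $X$.

\emph{Step 4: decay.} For $t\ge T_0$ we have $\|y(t)\|_B\le\eta_1$. Let $(s,\omega)$ be either pair in Proposition \ref{lin}, and let $T<\infty$. Apply that proposition to \eqref{yeq}. With \eqref{slaving} and the second bound in \eqref{Gest}, we get
\[
\cN\lesssim\|Z(0)\|_X+\|y\|_{\Lw(B^s)}\lesssim\|Z(0)\|_X+\ep^{1/r}\cN .
\]
Absorb the last term and let $T\to\infty$. This proves \eqref{decay}.
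\end{proof}

The instability follows from Lemma \ref{slave} and a Lyapunov--Perron argument (cf.\ \cite[Chapter 5]{He}).

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $e^{tL}$ be the solution operator of $z=e^{tL_0}z_0+\cK_{u^*}z$ on the solenoidal fields in $B$. It exists by \eqref{kc}, and it is norm continuous for $t>0$. Steps 1 and 2 of the proof of Proposition \ref{lin} use only admissibility. They give
\[
e^L=S(1)+\int_0^1K(1-\tau)e^{\tau L}d\tau .
\]
The integral is compact, and $S(1)$ has bounded powers. So the spectrum of $e^L$ outside the closed unit disc is discrete.

Let $z$ be an eigenfunction for $\lambda$; then $e^Lz=e^\lambda z$. The symbol of $(\lambda-L_0)^{-1}$ is $O((1+|\xi|^2)^{-1})$, so iterating $z=(\lambda-L_0)^{-1}N_{u^*}z$ shows that $z\in H^3$. Choose $0<\beta<\re\lambda$ such that the circle of radius $e^\beta$ does not meet the spectrum of $e^L$. Let $\pi_+$ and $\pi_-$ be the spectral projections for its exterior and interior. For some $\theta>0$ and all integers $k\ge0$,
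\[
\|e^{kL}\pi_-\|\lesssim e^{(\beta-\theta)k},\qquad\|e^{-kL}\pi_+\|\lesssim e^{-(\beta+\theta)k}.
\]
Let $\varphi$ be a nonzero one of the real and imaginary parts of $z$, normalized by $\|\varphi\|_X=1$. Then $\pi_+\varphi=\varphi$.

Suppose that $\|\PP w(t)\|_B\le\delta_0$ throughout the lifespan. As long as $\|Z\|_X\le1$, we have $\|y\|_B\le\delta_0+C\ep\|Z\|_X$, and \eqref{slaving} with $\omega=1$ gives $\|Z\|_X\le C\delta_0$. So for small $\delta_0$ and $\ep$ the solution is global, and this bound holds for all time. In particular $\cN=\sup_{t\ge0}e^{-\beta t}\|Z(t)\|_X$ is finite.

Put $\kappa=\delta_0+\ep^{1/4}$, and apply Lemma \ref{slave} on $[k,k+1]$, with $k$ as initial time. By \eqref{kc}, $I-\cK_{u^*}$ has a bounded inverse on $L^\infty(0,1;B)$. So \eqref{yeq}, \eqref{bil} and the first bound in \eqref{Gest} give
\begin{equation}\label{step}
y(k+t)=e^{tL}y(k)+\Gamma_k(t),\qquad\|\Gamma_k(t)\|_B\lesssim\kappa e^{\beta k}\cN\qquad(0\le t\le1).
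\end{equation}
We iterate forward on the range of $\pi_-$ and backward on the range of $\pi_+$. Since $y$ is bounded,
\begin{align*}
\pi_-y(k)&=e^{kL}\pi_-y(0)+\sum_{0\le i<k}e^{(k-1-i)L}\pi_-\Gamma_i(1),\\
\pi_+y(k)&=-\sum_{i\ge k}e^{(k-1-i)L}\pi_+\Gamma_i(1).
\end{align*}
These formulas and \eqref{step} show that $\sup_te^{-\beta t}\|y(t)\|_B\lesssim\delta+\kappa\cN$. By \eqref{slaving} with $\omega=e^{-\beta t}$, we get $\cN\lesssim\delta+\kappa\cN$. Hence $\cN\lesssim\delta$ when $\kappa$ is small. The formula for $\pi_+y(0)$ now gives $\|\pi_+y(0)\|_B\lesssim\kappa\delta$.

On the other hand, $y(0)=\delta\PP(\rho^*\varphi)=\delta\varphi+O(\ep^2\delta)$ in $B$. Therefore $\|\varphi\|_B\le C\kappa$, with $C$ independent of $\delta$, $\delta_0$ and $\ep$. This is a contradiction when $\delta_0$ and $\ep_2$ are small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $L^1\subset B^{-3/2}$, and $u^*$ is admissible by Lemma \ref{oseen}. If $u^*$ is spectrally stable, stability follows from \eqref{decay} with $T_0=0$. Otherwise there is an eigenvalue with positive real part, and Theorem \ref{thmD} applies.
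\end{proof}

\end{document}
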